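# Double coset growth from a four-point inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Yang and Zou proved that, in a group acting properly with a contracting element, the double cosets of two Morse subgroups of infinite index, or of two subgroups with proper limit sets, grow as fast as the group. We give a short proof of both results directly from the definitions. A four-point inequality replaces the extension lemma and the theory of admissible paths. A single sequence argument replaces the barrier lemmas and the boundary dynamics.

## 1. The theorem

Throughout, a group $G$ acts by isometries on a geodesic metric space $X$ with basepoint $o$. Write $|g|=d(o,go)$. For subgroups $H,K\le G$, put
$$\mathrm{gr}_G(r)=\#\{g\in G:|g|\le r\},\qquad \mathrm{gr}_{H,K}(r)=\#\{HgK:|g|<r\}.$$
The action is *proper* if $\mathrm{gr}_G(r)$ is finite for every $r$. We use the definitions of [HYZ], with the numbering of its July 2023 version.

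**Contraction.** A set $A\subseteq X$ is *$C$-contracting* if, for every geodesic $\sigma$ with $d(\sigma,A)\ge C$, the nearest-point projection of $\sigma$ to $A$ has diameter at most $C$. An element $f_0\in G$ is *contracting* if, for some $o'\in X$ and $C>0$, the path $\bigcup_{n\in\mathbb Z}f_0^n[o',f_0o']$ is a $C$-contracting quasi-geodesic.

**Limit sets.** Let $X\sqcup\partial X$ be a metrizable compactification of $X$, with a partition of $\partial X$ into classes $[\xi]$. Let $\Lambda H\subseteq\partial X$ be the set of accumulation points of $Ho$. The subgroup $H$ is of *second type* if the saturation $[\Lambda H]$ is a proper subset of $[\Lambda G]$. Equivalently, some $\xi\in\Lambda G$ satisfies $[\xi]\cap\Lambda H=\emptyset$.

Two kinds of compactification occur. The first is the *horofunction compactification* of a proper space $X$. It is the closure of the functions $\psi_y(z)=d(z,y)-d(o,y)$, $y\in X$, under locally uniform convergence. Two horofunctions lie in the same class if their difference is bounded.

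The second is any compactification satisfying the following axiom, one of the three in [HYZ, Definition 1.4].

> **(B)** Let $\gamma_n$ be $C$-contracting quasi-geodesics, for a fixed $C$, with $d(o,\gamma_n)\to\infty$. After passing to a subsequence, a single class contains the limit of every unbounded convergent sequence $(y_n)$ with $[o,y_n]\cap\gamma_n\ne\emptyset$.

As in [HYZ, §2.5], the $\gamma_n$ may be segments. Section 5 treats a variant of this axiom.

**Theorem.** *Suppose that $G$ acts properly, contains a contracting element, and is not virtually cyclic. Suppose that each of the subgroups $H,K$ satisfies at least one of the following conditions.*

* **(a)** *It has infinite index, and its orbit of $o$ is quasi-convex: all geodesics between points of the orbit lie in a fixed neighbourhood of the orbit.*
* **(b)** *$X$ is proper, and the subgroup is of second type in the horofunction compactification.*
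* **(c)** *It is of second type in a compactification satisfying* (B).

*Then there are $a_-,a_+,b_-,b_+\in G$ and $E\ge0$ such that, for every $g\in G$, one of the four elements $s=a_i^{-1}gb_j$ satisfies*
$$|hsk|\ \ge\ |h|+|s|+|k|-E\qquad\text{for all }h\in H,\ k\in K. \tag{1}$$
*Consequently, there are $\delta,r_0>0$ such that*
$$\mathrm{gr}_{H,K}(r)\ \ge\ \delta\,\mathrm{gr}_G(r-r_0)\qquad\text{for all }r>r_0. \tag{2}$$
*In particular, if $\mathrm{gr}_G(r)\asymp\omega^r$, then $\mathrm{gr}_{H,K}(r)\asymp\omega^r$.*

A Morse subgroup $H$ has quasi-convex orbits. Indeed, $Ho$ is at finite Hausdorff distance from a Morse set. Adding two bounded segments to a geodesic with endpoints in $Ho$ gives a uniform quasi-geodesic with endpoints in that set. So case (a) contains [HYZ, Theorem 1.1], and cases (b) and (c) contain the two cases of [HYZ, Theorem 1.7].

### Previous work

Gitik and Rips [GR] proved (2) for quasi-convex subgroups of infinite index in hyperbolic groups. Related counting results in negative curvature are due to Hersonsky–Paulin [HP] and Parkkonen–Paulin [PP]. For groups with a contracting element, Legaspi [L] showed that the one-sided cosets of a quasi-convex subgroup of infinite index have full exponential growth rate.

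The general double coset theorem is due to Han, Yang and Zou [HYZ], and theirs is the only earlier proof of it that I know. They first construct contracting elements onto whose axes $Ho$ and $Ko$ have bounded projection. For Morse subgroups this uses barriers. For subgroups of second type it uses the theory of [Y22]: projections of boundary points, density of fixed points, and products of non-pinched elements. They then take three further independent contracting elements. The extension lemma [Y19] and the theorem that admissible paths are quasi-geodesics [Y14] show that certain words are nontrivial. The exceptions are controlled by maximal elementary subgroups.

### What is new

The contribution is the proof. It uses none of the tools just listed and relies on no cited result. It works with one arbitrary contracting element and never constructs another.

The axis of that element defines two opposite half-spaces $U_-$ and $U_+$. Each contains a translate of $Ho$ and a translate of $Ko$ (Lemma 3). For any $g$, a four-point inequality shows that some $U_i$ is disjoint from some $gU_j$ (Lemma 4). This gives (1), and a double coset contains only boundedly many elements satisfying (1).

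The hypotheses are also weaker than those stated in [HYZ]. In (a), quasi-convexity suffices and $X$ need not be proper. In (c), we need neither the other two boundary axioms nor contracting elements with non-pinched, minimal fixed points.

Several ideas are borrowed. Lemma 1 is a form of the standard fact that contracting sets are constricting [ACT, Proposition 2.9]. Half-spaces defined by projection appear in the theory of curtains [PSZ]. Lemma 4 adapts Buneman's argument for the compatibility of splits of a metric space [Bu], and plays the role usually given to Behrstock's inequality.

## 2. A height function

From now on the hypotheses of the Theorem are in force. We repeatedly use the following consequence of the triangle inequality. If a geodesic $[x,y]$ passes within $D$ of a point $w$, then
$$d(x,y)\ge d(x,w)+d(w,y)-2D. \tag{3}$$

**Lemma 1.** *There are $f\in G$, an integer $R\ge1$, and a function $p:X\to\mathbb R$ with $p(o)=0$ and $p(fx)=p(x)+1$, such that the following holds for every $q\in\mathbb Z$.*

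> **(G)** *If $p(x)\le q-1$ and $p(y)\ge q+1$, then every geodesic between $x$ and $y$ passes within $R$ of $f^qo$.*

*Proof.* Let $A$ be the $C$-contracting quasi-geodesic of a contracting element $f_0$. If $f$ is a large power of $f_0$, we can parametrize $A$ proportionally to arc length by $\alpha:\mathbb R\to X$ so that $f\alpha(u)=\alpha(u+1)$ and
$$d(\alpha(u),\alpha(v))>2C\quad\text{whenever }|u-v|\ge2.$$
Let $p(x)$ be the least $u$ minimizing the continuous proper function $u\mapsto d(x,\alpha(u))$. Then $p(fx)=p(x)+1$. Shift the parameter so that $p(o)=0$.

By equivariance it suffices to prove (G) for $q=0$. Put $A_-=\alpha((-\infty,-1])$ and $A_+=\alpha([1,\infty))$. The sets
$$F_\pm=\{z\in X:d(z,A_\pm)=d(z,A)\}$$
are closed, with $x\in F_-$ and $y\in F_+$. So a geodesic $[x,y]$ has a subsegment $\sigma$ from $F_-$ to $F_+$ whose interior misses both sets.

The projection of $\sigma$ to $A$ has diameter greater than $2C$. By contraction, some $w\in\sigma$ has $d(w,A)<C$. Such a point cannot lie in both $F_-$ and $F_+$. Hence $\sigma$ is not a single point, and we may take $w$ in its interior. Then $w$ is within $C$ of $\alpha([-1,1])$. Any integer $R\ge C+\max_{|u|\le1}d(o,\alpha(u))$ works. ∎

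Fix these $f,R,p$. Since $p(f^qo)=q$, the points $f^qo$ are distinct. Thus $|f|>0$, and $|f^q|\to\infty$ by properness.

Sections 3 and 4 use only the properties of $(f,p)$ stated in Lemma 1. These also hold for $(f^{-1},-p)$.

## 3. Moving a subgroup to either end

The next lemma says, informally, that $G$ does not fix an end of the axis.

**Lemma 2.** *For every sequence $(x_n)$ in $X$, there is $t\in G$ such that $p(tx_n)$ does not tend to $+\infty$.*

*Proof.* Suppose otherwise. Fix an integer $r\ge1$ and let $T=\{t\in G:|t|\le r\}$, a finite set. Choose first $q$ and then $n$ so that
$$p(t^{-1}o)\le q-1\quad\text{and}\quad p(t^{-1}x_n)\ge q+1\qquad\text{for all }t\in T.$$
Fix a geodesic $[o,x_n]$. For each $t\in T$, applying (G) to $t^{-1}[o,x_n]$ gives a point $w_t\in[o,x_n]$ within $R$ of $tf^qo$.

The distance $d(o,w_t)$ differs from $|f^q|$ by at most $r+R$. So the points $w_t$ are covered by $2(r+R)$ subsegments of length at most $1$. If $w_t$ and $w_{t'}$ lie in the same subsegment, then $|(tf^q)^{-1}t'f^q|\le2R+1$. Therefore
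$$\mathrm{gr}_G(r)\le 2(r+R)\,\mathrm{gr}_G(2R+1).$$

On the other hand, each coset $g\langle f\rangle$ contains at least $r/|f|$ elements of $T$ once $r$ is large. Letting $r\to\infty$ shows that $\langle f\rangle$ has index at most $2|f|\,\mathrm{gr}_G(2R+1)$. This is impossible, since $G$ is not virtually cyclic. ∎

**Lemma 3.** *If $H$ satisfies* (a), (b) *or* (c), *there are $a_-,a_+\in G$ such that $p$ is bounded above on $a_-Ho$ and bounded below on $a_+Ho$.*

*Proof.* By symmetry it suffices to find $a_-$. Suppose that $p$ is unbounded above on every translate of $Ho$.

In case (a), choose $g_n\in G$ with $d(g_no,Ho)\to\infty$. This is possible because otherwise $G=H\cdot\{g:|g|\le r\}$ for some $r$, and $H$ would have finite index. In cases (b) and (c), choose $g_n$ with $g_no\to\xi\in\partial X$, where $[\xi]\cap\Lambda H=\emptyset$. In all cases $|g_n|\to\infty$.

Apply Lemma 2 to $x_n=g_n^{-1}o$. After passing to a subsequence, $p(tg_n^{-1}o)$ is bounded above for some $t$. Multiplying $t$ on the left by a power of $f$, we may assume that $c_n=tg_n^{-1}$ satisfies
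$$p(c_no)\le-3\quad\text{for all }n.$$
By our supposition there are $h_n\in H$ with $p(c_nh_no)\ge1$. Put $R'=R+|t|$.

> **Claim.** For each $z\in X$ and all sufficiently large $n$, every geodesic $[z,h_no]$ passes within $R'$ of $g_no$.

If $p(c_nz)\ge-1$, then $[c_no,c_nz]$ passes within $R$ of $f^{-2}o$ by (G), so $|c_n|\le d(o,z)+R+|f^2|$. Since $|c_n|\to\infty$, we have $p(c_nz)<-1$ for large $n$. By (G) again, $c_n[z,h_no]$ passes within $R$ of $o$. Thus $[z,h_no]$ passes within $R$ of $c_n^{-1}o=g_nt^{-1}o$, which is at distance $|t|$ from $g_no$. This proves the Claim.

*Case* (a). The Claim with $z=o$, together with quasi-convexity, shows that $d(g_no,Ho)$ is bounded. This is a contradiction.

In the other two cases, the Claim gives $|h_n|\ge|g_n|-R'\to\infty$. Pass to a subsequence with $h_no\to\eta\in\Lambda H$. We show that $[\eta]=[\xi]$, contradicting the choice of $\xi$.

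*Case* (b). By the Claim and (3), for each $z$ the number
$$e_n(z)=d(z,g_no)+d(g_no,h_no)-d(z,h_no)$$
lies in $[0,2R']$ for large $n$. Also
$$\psi_{g_no}(z)-\psi_{h_no}(z)=e_n(z)-e_n(o).$$
In the limit, $|\xi(z)-\eta(z)|\le2R'$ for every $z$. Hence $[\xi]=[\eta]$.

*Case* (c). For large $n$, let $\gamma_n$ be a geodesic of length at most $R'$ from $g_no$ to a point of $[o,h_no]$. It is $R'$-contracting because its diameter is at most $R'$, and $d(o,\gamma_n)\to\infty$. Both $[o,g_no]$ and $[o,h_no]$ meet $\gamma_n$, so (B) gives $[\xi]=[\eta]$. ∎

## 4. Four points, and the count

Fix $m\ge1$ with $|f^m|>4R$, and define the half-spaces
$$U_-=\{p\le-1\},\qquad U_+=\{p\ge m+1\}.$$

**Lemma 4.** *For every $g\in G$ there are signs $i,j$ with $U_i\cap gU_j=\emptyset$.*

*Proof.* Let $x\in U_-$ and $y\in U_+$. By (G), $[x,y]$ passes within $R$ of $o$, and $[o,y]$ passes within $R$ of $f^mo$. Two applications of (3) give
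$$d(x,y)\ge d(x,o)+|f^m|+d(f^mo,y)-4R>d(x,o)+d(f^mo,y).$$
Adding two such inequalities, we obtain
$$d(x,y)+d(x',y')>d(x,x')+d(y,y')\qquad(x,x'\in U_-,\ \ y,y'\in U_+). \tag{4}$$
Since $g$ is an isometry, (4) also holds for the pair $gU_-,gU_+$.

Suppose there were points $z_{ij}\in U_i\cap gU_j$ for all four pairs of signs. Then (4) for $U_\pm$ gives
$$d(z_{--},z_{+-})+d(z_{-+},z_{++})>d(z_{--},z_{-+})+d(z_{+-},z_{++}),$$
while (4) for $gU_\pm$ gives the opposite strict inequality. ∎

**Proof of the Theorem.** Consider the smaller half-spaces
$$V_-=\{p\le-3\}\subseteq U_-,\qquad V_+=\{p\ge m+3\}\subseteq U_+.$$
By (G) with $q=-2$ or $q=m+2$, every geodesic from $V_i$ to $X\setminus U_i$ passes within $D=R+(m+2)|f|$ of $o$.

Apply Lemma 3 to $H$ and to $K$, and multiply the resulting elements on the left by powers of $f$. This gives $a_\pm,b_\pm\in G$ with
$$a_iHo\subseteq V_i,\qquad b_jKo\subseteq V_j\qquad\text{for all signs }i,j.$$
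Put $L=\max\{|a_-|,|a_+|,|b_-|,|b_+|\}$ and $E=4(D+L)$.

*Proof of* (1). Given $g$, choose $i,j$ as in Lemma 4 and put $s=a_i^{-1}gb_j$. For $h\in H$ and $k\in K$, the points
$$x=a_ih^{-1}o\in V_i,\qquad y=gb_jko\in gV_j$$
satisfy $d(x,y)=|hsk|$.

Since $y\notin U_i$, the geodesic $[x,y]$ passes within $D$ of $o$, hence within $D+L$ of $a_io$. Since $x\notin gU_j$, it also passes within $D$ of $go$, hence within $D+L$ of $gb_jo$. By (3),
$$|hsk|\ge|h|+|sk|-E/2,\qquad |hsk|\ge|hs|+|k|-E/2.$$
Substituting the second inequality, with $h=1$, into the first gives (1).

*Proof of* (2). Call $s\in G$ *reduced* if it satisfies (1). If $s$ and $s'=hsk$ are both reduced, then
$$|s'|\ge|h|+|s|+|k|-E,\qquad |s|=|h^{-1}s'k^{-1}|\ge|h|+|s'|+|k|-E.$$
Adding gives $|h|+|k|\le E$. So each double coset contains at most $\mathrm{gr}_G(E)^2$ reduced elements.

We have assigned to each $g$ a reduced element $s=a_i^{-1}gb_j$, with $|s|\le|g|+2L$. This assignment is at most four-to-one. Hence
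$$\mathrm{gr}_{H,K}(r)\ \ge\ \frac{\mathrm{gr}_G(r-2L-1)}{4\,\mathrm{gr}_G(E)^2}\qquad(r>2L+1),$$
which is (2). The last assertion follows because $1\le\mathrm{gr}_{H,K}(r)\le\mathrm{gr}_G(r)$ for $r>0$. ∎

## 5. Remarks

**A variant of axiom (B).** Some accounts of convergence boundaries require a long overlap with $\gamma_n$; compare [Y22] and [QY, Definition 2.15]. The Theorem remains true if the conclusion of (B) is assumed instead for sequences
$$y_n\in\gamma_n\cup\{y:\operatorname{diam}([o,y]\cap N_C(\gamma_n))\ge10C\},$$
where $N_C$ is the closed $C$-neighbourhood. Only case (c) of Lemma 3 changes, as follows.

Choose $h_n$ with $p(c_nh_no)\ge n+1$. Let $\rho$ be the piecewise geodesic ray through $o,\ t^{-1}o,\ t^{-1}fo,\ t^{-1}f^2o,\dots$. It is a $C'$-contracting quasi-geodesic for some $C'\ge R$. Here we use the standard facts that contraction passes to subpaths of a quasi-geodesic and to sets at finite Hausdorff distance (see [Y19, §2]).

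Put $\gamma_n=g_n\rho$, so that $g_no\in\gamma_n$. By (G), $d(o,c_n^{-1}f^qo)\ge|c_n|-R$ for all $q\ge1$, and therefore $d(o,\gamma_n)\to\infty$. By (G) again, $[o,h_no]$ passes within $R$ of the points $c_n^{-1}o$ and $c_n^{-1}f^no$ of $\gamma_n$. Its intersection with $N_{C'}(\gamma_n)$ thus has diameter at least $|f^n|-2R\to\infty$. The axiom applies to both $g_no$ and $h_no$, and gives $[\xi]=[\eta]$.

**Applications.** Corollary 1.2, Theorem 1.3 and Corollary 1.6 of [HYZ] specialize the double coset theorem to actions known to have purely exponential growth, and they follow as before. The application to generic 3-manifolds in [HYZ] combines this count with separate results on Heegaard distance, which are not reproved here.
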